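\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\II}{\mathbb I}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sS}{\mathsf s}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\begin{center}
{\LARGE\bf All integrable quadratic Hamiltonians\\[1ex] for the Camassa--Holm peakons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf We determine all integrable $N$-peakon dynamics of the Camassa--Holm equation whose Hamiltonian is at most quadratic in the momenta. Such Hamiltonians depend on five coupling constants. The models of Calogero--Fran\c coise, Ragnisco--Bruschi and Avan--Frappat--Ragoucy occupy a line in this space. We show that a whole hypersurface is also Liouville integrable. It gives a four-parameter family of $N$-body solutions, which obey inhomogeneous Robin conditions and have a non-dynamical $r$-matrix formulation.

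We then prove that the list is complete. For every $N\ge2$ and all other values of the couplings, there is no complete set of commuting integrals rational in $p_i$ and $e^{q_i}$, whatever their degree.}

\tableofcontents

\section{Introduction}

The Camassa--Holm equation \cite{CH}
\begin{equation}\label{CH}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx}
\end{equation}
has weak solutions whose momentum is a finite sum of point masses,
\begin{equation}\label{m}
m=u-u_{xx}=2\sum_{i=1}^Np_i(t)\,\delta\big(x-q_i(t)\big),\qquad q_1<\dots<q_N .
\end{equation}
If $u$ decays at infinity, these are the usual peakons. Otherwise $m$ does not determine $u$, and other dynamics are possible. Calogero and Fran\c coise \cite{CF} found an integrable deformation of the peakon Hamiltonian, to which Ragnisco and Bruschi \cite{RB} attached a dynamical $r$-matrix (see also \cite{AR}). Beals, Sattinger and Szmigielski \cite{BSS} showed that these flows solve \eqref{CH} and include the periodic peakons. Avan, Frappat and Ragoucy \cite{AFR} constructed a two-parameter Lax matrix with a non-dynamical $r$-matrix formulation, and later a quadratic Poisson structure \cite{AFR2}. These models are translation invariant and, as solutions of \eqref{CH}, they have a single coupling constant.

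Here we consider all canonical Hamiltonians of degree at most two in the $p_i$ whose flow solves \eqref{CH} in the form \eqref{m}. As we shall see, they are
\begin{equation}\label{H}
H=\frac12\sum_{i,j=1}^Np_ip_j\,G(q_i,q_j)+\sum_{i=1}^Np_i\,V(q_i),
\end{equation}
\begin{equation}\label{G}
G(x,y)=a\,e^{x+y}+b\,e^{-x-y}+c\cosh(x-y)-\sinh|x-y|,\qquad V(x)=f_+e^x+f_-e^{-x}.
\end{equation}
In the chamber $q_1<\dots<q_N$, $H$ is a polynomial in $p_i$ and $e^{\pm q_i}$, which we continue to complex values. We call it \emph{integrable} if it commutes with $N$ functionally independent, Poisson commuting rational functions of the $p_i$ and $e^{q_i}$.

\medskip\noindent\textbf{Theorem.}
\emph{Let $N\ge2$ and $(a,b,c,f_+,f_-)\in\CC^5$. The Hamiltonian \eqref{H} is integrable if and only if
\[
\text{\rm(I)}\quad a=b=f_+=f_-=0\qquad\text{or}\qquad\text{\rm(II)}\quad c^2-4ab=1 .
\]
In both cases the integrals can be chosen polynomial in $p_i$ and $e^{\pm q_i}$.}
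\medskip

Case (I) is the family of \cite{CF,RB,AFR}. The new statements are case (II), as a family of peakon solutions, and the absence of any other case.

For (II) we use Sklyanin's reflection algebra \cite{Skl}, with the local Lax matrices of \cite{BSS,RSS}. The closest earlier work is that of Tsiganov and Goremykin \cite{TG}, who obtained integrable tops on $so(4)$ from the two-site open Heisenberg chain. Our two-body Hamiltonians in case (II) are their tops restricted to nilpotent orbits. Sokolov and Wolf \cite{SW} classified related tops under a bound on the degree of the additional integral. We need no such bound, and $N$ is arbitrary. Robin conditions also appear in \cite{CGS}, but there they are imposed on the spectral problem rather than on $u$.

The remaining sections are organised as follows.

Section \ref{sec:sol} derives \eqref{H} from the fluid equation, locates the known models, and translates the theorem into a statement on boundary conditions.

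Section \ref{sec:r} gives the $r$-matrix formulation. Section \ref{sec:cons} extracts the conserved quantities and proves their independence.

Section \ref{sec:non} excludes all other couplings, by means of the variational equations along four particular solutions.

\section{Hamiltonian peakon solutions\label{sec:sol}}

\subsection{$N$-body solutions of the fluid equation}

The general function with momentum \eqref{m} is
\begin{equation}
u=-\sum_jp_j\sinh|x-q_j|+A_+e^x+A_-e^{-x}.
\end{equation}
The weak form of \eqref{CH} is $m_t+\partial_x\big(um+\frac12(u^2-u_x^2)\big)=0$. The function $\frac12(u^2-u_x^2)$ is piecewise constant. Its jump at $q_i$ is $2p_i\langle u_x\rangle(q_i)$, where $\langle\cdot\rangle$ is the mean of the one-sided limits. Hence, for $p_i\neq0$, \eqref{CH} is equivalent to
\begin{equation}\label{ode}
\dot q_i=u(q_i),\qquad \dot p_i=-p_i\langle u_x\rangle(q_i).
\end{equation}
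We take $\{q_i,p_j\}=\delta_{ij}$ and introduce
\begin{equation}
\fp=\sum_ip_i,\qquad M_\pm=\sum_ip_ie^{\pm q_i},\qquad J=\sum_{i<j}p_ip_j\sinh(q_j-q_i).
\end{equation}
The equations \eqref{ode} are those of a Hamiltonian $H$ exactly when
\[
d(H+J)=A_+\,dM_++A_-\,dM_- .
\]
Since $dM_+\wedge dM_-\ne0$, this says that locally $H=-J+\Phi(M_+,M_-)$ and $A_\pm=\partial\Phi/\partial M_\pm$. For $N\ge2$ and fixed $q$, the map $p\mapsto(M_+,M_-)$ is linear and onto. So $H$ has degree at most two in $p$ if and only if $\Phi$ is a polynomial of degree at most two. Dropping a constant,
\begin{equation}\label{HM}
H=-J+\tfrac12\big(aM_+^2+bM_-^2+cM_+M_-\big)+f_+M_++f_-M_- ,
\end{equation}
which is \eqref{H}. The corresponding solution of \eqref{CH} is
\begin{equation}\label{u}
u(x,t)=\sum_jp_j(t)\,G\big(x,q_j(t)\big)+V(x).
\end{equation}

\subsection{The known models}

We write $H_c=-J+\frac c2M_+M_-$ for the Hamiltonian of case (I). The original peakons have $c=1$. For $\nu=1$ and $\rho\ne0$, the Hamiltonian of \cite{AFR} is
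\begin{equation}
H_{new}(\rho,\lambda)=-\rho\,H_c-\frac{\rho^2-\lambda^2-1}{4}\,\fp^2,\qquad c=\frac{\lambda^2-\rho^2-1}{2\rho}.
\end{equation}
The factor $-\rho$ rescales time, and the term in $\fp^2$ is a change to a uniformly moving frame. Only $c$ survives in the solution of \eqref{CH}. The line (I) meets the hypersurface (II) at $c=\pm1$.

\subsection{Generalized peakons and boundary conditions}

Set $D=c^2-4ab$. When $D=1$, the matrix below has rank one and factorizes:
\begin{equation}\label{fact}
\begin{pmatrix}a&\frac{c+1}2\\[.5ex] \frac{c-1}2&b\end{pmatrix}
=\begin{pmatrix}a_L\\ b_L\end{pmatrix}\begin{pmatrix}a_R&b_R\end{pmatrix},\qquad a_Lb_R-a_Rb_L=1 .
\end{equation}
With $\phi_L=a_Le^x+b_Le^{-x}$ and $\phi_R=a_Re^x+b_Re^{-x}$, we get
\begin{equation}\label{robin}
G(x,y)=\phi_L\big(\min(x,y)\big)\,\phi_R\big(\max(x,y)\big),\qquad V=\xi_L\phi_R+\xi_R\phi_L ,
\end{equation}
for unique constants $\xi_L,\xi_R$. On an interval $[x_L,x_R]$ containing the peaks, \eqref{u} then obeys the Robin conditions
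\begin{equation}
(\phi_L'u-\phi_Lu_x)(x_L)=2\xi_L,\qquad(\phi_Ru_x-\phi_R'u)(x_R)=2\xi_R .
\end{equation}
The homogeneous Dirichlet case is the odd reduction of the periodic peakons (compare \cite{EY}). The case $V=0$, $ab\neq0$ can be seen as its complexification.

More generally, take real self-adjoint boundary conditions for which $1-\partial_x^2$ is invertible on $[x_L,x_R]$. Twice the Green function is a symmetric fundamental solution, so it has the form \eqref{G}. Constant boundary data produce the term $V$. Outside the peaks,
\begin{equation}
u-V=\Big(aM_++\frac{c\pm1}2M_-\Big)e^x+\Big(\frac{c\mp1}2M_++bM_-\Big)e^{-x},
\end{equation}
with upper signs on the left and lower signs on the right. Both linear maps from $(M_+,M_-)$ to the coefficients have determinant $(1-D)/4$. Thus $D=1$ exactly for separated conditions. If $D\ne1$, the coefficients on the right are obtained from those on the left by an invertible matrix, which is diagonal exactly when $a=b=0$.

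The theorem therefore has the following consequence. \emph{For $N\ge2$, the peakon dynamics on the interval is integrable if and only if the boundary conditions are separated, with arbitrary data, or have the form}
\begin{equation}
(u\pm u_x)(x_R)=\kappa^{\pm1}(u\pm u_x)(x_L),\qquad\kappa\ne0 .
\end{equation}

\section{$r$-matrix representation\label{sec:r}}

\subsection{The monodromy matrix}

To each particle we attach the $2\times2$ matrices
\begin{equation}
\sS^{(i)}=p_i\begin{pmatrix}1&-e^{-q_i}\\ e^{q_i}&-1\end{pmatrix},\qquad\ell^{(i)}(z)=\II+\frac{\sS^{(i)}}z .
\end{equation}
Each $\sS^{(i)}$ has square zero, so $\ell^{(i)}(-z)^{-1}=\ell^{(i)}(z)$. Subscripts $1,2$ will label two auxiliary spaces $\CC^2$, with spectral parameters $z$ and $z'$, and $\Pi$ is their permutation. The canonical brackets give $\{\sS^{(i)}_1,\sS^{(j)}_2\}=\delta_{ij}[\sS^{(i)}_1,\Pi]$. Hence each $\ell^{(i)}$, and also the product $T(z)=\ell^{(N)}(z)\cdots\ell^{(1)}(z)$, obeys
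\begin{equation}\label{TT}
\{T_1,T_2\}=[r^-,T_1T_2],\qquad\text{where}\quad r^\pm=\frac{\Pi}{z\pm z'} .
\end{equation}
For $\widehat T(z)=T(-z)^{-1}=\ell^{(1)}(z)\cdots\ell^{(N)}(z)$, it follows that
\begin{equation}\label{TThat}
\begin{gathered}
\{T_1,\widehat T_2\}=T_1r^+\widehat T_2-\widehat T_2r^+T_1,\qquad
\{\widehat T_1,T_2\}=\widehat T_1r^+T_2-T_2r^+\widehat T_1,\\
\{\widehat T_1,\widehat T_2\}=[r^-,\widehat T_1\widehat T_2].
\end{gathered}
\end{equation}

\subsection{The reflection algebra}

We assume $D=1$ and use the constants in \eqref{fact} and \eqref{robin} to define
\begin{equation}
K^\bullet(z)=k^\bullet+\frac{\xi_\bullet}z\,\II,\qquad
k^\bullet=\begin{pmatrix}0&a_\bullet\\-b_\bullet&0\end{pmatrix},\qquad\bullet=L,R .
\end{equation}
For a matrix function $K$, let
\[
\mathcal E(K)=[r^-,K_1K_2]+K_1r^+K_2-K_2r^+K_1 .
\]
For $K=k+\xi/z$ with $k^2$ scalar, the commutator equals $\xi[\Pi,k_1]/(zz')$, and the other two terms add up to its opposite. So $\mathcal E(K^L)=\mathcal E(K^R)=0$.

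Following \cite{Skl}, we set
\begin{equation}
U(z)=T(z)K^L(z)\widehat T(z),\qquad\ft(z)=\tr K^R(z)U(z).
\end{equation}
The Leibniz rule, with \eqref{TT} and \eqref{TThat}, gives
\begin{equation}
\{U_1,U_2\}=\mathcal E(U)-T_1T_2\,\mathcal E(K^L)\,\widehat T_1\widehat T_2=\mathcal E(U).
\end{equation}
This is a closed Poisson algebra with a non-dynamical $r$-matrix. By cyclicity of the trace,
\begin{equation}\label{tt}
\{\ft(z),\ft(z')\}=\tr_{12}K^R_1K^R_2\,\mathcal E(U)=-\tr_{12}U_1U_2\,\mathcal E(K^R)=0 .
\end{equation}

\section{Conserved quantities\label{sec:cons}}

\subsection{Recovering the Hamiltonian}

Let $\mathsf S=\sum_i\sS^{(i)}$ and $\mathsf J=\frac12\sum_{i<j}[\sS^{(j)},\sS^{(i)}]$. Then $\mathsf S^2=(\fp^2-M_+M_-)\II$ and $\mathsf J_{11}=-\mathsf J_{22}=J$. We have
\begin{equation}\label{Texp}
T(z)=\II+\frac{\mathsf S}z+\frac{\frac12\mathsf S^2+\mathsf J}{z^2}+\cdots,
\end{equation}
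and the same expansion with $-\mathsf J$ for $\widehat T$. Put $\Lambda_\bullet=\tr(k^\bullet\mathsf S)=a_\bullet M_++b_\bullet M_-$. Traceless $2\times2$ matrices obey $AB+BA=\tr(AB)\II$, so that
\begin{equation}\label{Uexp}
U(z)=k^L+\frac{\Lambda_L+\xi_L}z\,\II+\frac{(\Lambda_L+2\xi_L)\mathsf S+[\mathsf J,k^L]}{z^2}+\cdots .
\end{equation}

The adjugate reverses products, and sends $\ell^{(i)}(z)$ to $\ell^{(i)}(-z)$ and $K^\bullet(z)$ to $-K^\bullet(-z)$. It therefore sends $U(z)$ to $-U(-z)$. Thus the even coefficients of $U$ are traceless, the odd ones are scalar, and $\ft$ is even:
\begin{equation}
\ft(z)=-c+\sum_{n\ge1}I_n\,z^{-2n}.
\end{equation}
Since $[k^L,k^R]=\operatorname{diag}(-1,1)$, formula \eqref{Uexp} yields
\begin{equation}
I_1=\Lambda_L\Lambda_R-2J+2\xi_L\Lambda_R+2\xi_R\Lambda_L+2\xi_L\xi_R=2H+2\xi_L\xi_R .
\end{equation}
By \eqref{tt}, the $I_n$ are conserved and in involution.

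\subsection{Functional independence}

Adding a particle replaces $U$ by $\ell^{(N)}U\ell^{(N)}$. We use $\sS B\sS=\tr(\sS B)\sS$ for $\sS=\sS^{(i)}$, together with
\[
\tr\sS^{(i)}\sS^{(j)}=-4p_ip_j\sinh^2\frac{q_i-q_j}2 .
\]
An induction starting from \eqref{Uexp} shows that $U$ has degree $2N$ in $1/z$. For $N\ge2$, its coefficients of $z^{-2N}$ and $z^{1-2N}$ are $C_N\sS^{(N)}$ and $C_N\II$, where
\[
C_N=\big(p_1\phi_L(q_1)+2\xi_L\big)\prod_{i=1}^{N-1}\tr\sS^{(i)}\sS^{(i+1)} .
\]
Hence $I_n=0$ for $n>N$, and for $N\ge2$
\begin{equation}\label{IN}
I_N=\big(p_1\phi_L(q_1)+2\xi_L\big)\big(p_N\phi_R(q_N)+2\xi_R\big)
\prod_{i=1}^{N-1}\Big(-4p_ip_{i+1}\sinh^2\frac{q_{i+1}-q_i}2\Big)\not\equiv0 .
\end{equation}

On $p_N=0$, the function $I_N$ vanishes, while $I_1,\dots,I_{N-1}$ become the integrals for $N-1$ particles. Suppose that $I_1,\dots,I_N$ obey a polynomial relation. After dividing it by a power of $I_N$ and setting $p_N=0$, we get a non-trivial relation for $N-1$ particles. As $I_1$ is not constant for $N=1$, no relation exists. Algebraically independent rational functions are functionally independent, so case (II) is Liouville integrable.

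The known case (I) is covered by the same argument \cite{BSS,RSS}. For $K=\frac12\operatorname{diag}(c+1,c-1)$, the coefficients of
\[
\tr KT(z)=c+\frac{\fp}z+\frac{\frac c2\fp^2-H_c}{z^2}+\cdots
\]
commute by \eqref{TT}. The last one is
\[
\tfrac12\big(c+1-(c-1)e^{q_N-q_1}\big)\prod_ip_i\prod_{i<N}\big(1-e^{q_i-q_{i+1}}\big),
\]
which is non-zero and vanishes on $p_N=0$. This proves the ``if'' part of the theorem.

\section{Absence of other integrable models\label{sec:non}}

Throughout this section, the Hamiltonian under discussion is assumed to be integrable.

\subsection{Obstructions to integrability\label{sec:tools}}

We use the theorem of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}, in the non-Hamiltonian form of \cite{AZ} and the algebraic setting of \cite{Cas}.

\begin{quote}\em
Let $X_1,\dots,X_N$ be commuting, generically independent rational vector fields on a smooth irreducible complex variety of dimension $2N$, with $N$ independent common rational first integrals. Let $\Gamma$ be an irreducible algebraic curve tangent to $X_1$, on which $X_1$ is generically regular and non-zero. Then the variational equation of $X_1$ along $\Gamma$, of any order, has a differential Galois group over $\CC(\Gamma)$ whose identity component is abelian.
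\end{quote}

It applies to the flow of $H$, since $H$ can be taken as one of the $N$ integrals.

Let $\KK$ be a finite extension of $\CC(\Gamma)$, and let $\LL$ be the Picard--Vessiot field over $\KK$ of the variational equations up to order two. The identity component $\mathcal G^0$ of its Galois group is abelian. The field $\LL$ contains the coefficients of $\epsilon$ and $\epsilon^2$ in any analytic family of solutions which runs along $\Gamma$ at $\epsilon=0$. This remains true in algebraic coordinates defined over $\KK$ and regular at a generic point of $\Gamma$. It also remains true when a coordinate that is not constant on $\Gamma$ is used as time. Indeed, the new coefficients are differential polynomials over $\KK$ in the old ones.

We shall often use the following fact. If a linear differential equation over a field has an algebraic solution, the average of its conjugates is a solution in that field. We also need two standard consequences of the commutativity of $\mathcal G^0$ (compare \cite{DM}).

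\medskip\noindent\textbf{(A)} \emph{Let $Y,Z\in\LL$ with $Z'=Y$ and $Y'/Y\in\KK$. If $Y$ is transcendental over $\KK$, then $Y=(hY)'$ for some $h\in\KK$.}

An element of $\mathcal G^0$ acts by $Y\mapsto c_1Y$, $Z\mapsto c_1Z+c_2$, with constants $c_i$. Some element has $c_1\ne1$, and we shift $Z$ by a constant so that it has $c_2=0$. All others commute with it, so they have $c_2=0$ too. Then $Z/Y$ is fixed by $\mathcal G^0$, hence algebraic over $\KK$. It solves $h'+hY'/Y=1$, and we average.

\medskip\noindent\textbf{(B)} \emph{Let $Z_1,Z_2,Z_3\in\LL$ be such that $Z_1'$, $Z_2'$ and $Z_3'-Z_1Z_2'$ lie in $\KK$. Then the classes of $Z_1'$ and $Z_2'$ in $\KK/\KK'$ are linearly dependent over $\CC$.}

Here $\KK'$ is the space of derivatives of elements of $\KK$. An element of $\mathcal G^0$ acts by
\[
(Z_1,Z_2,Z_3)\mapsto(Z_1+c_1,\;Z_2+c_2,\;Z_3+c_1Z_2+c_3).
\]
Two such maps commute only if $c_1\tilde c_2=\tilde c_1c_2$. So a non-trivial combination of $Z_1$ and $Z_2$ is fixed by $\mathcal G^0$, and we average again.

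\medskip
The last tool is a graded form of Ziglin's lemma \cite{Zig}.

\medskip\noindent\textbf{(C)} \emph{Give $p_i$ the weight $1$ and $e^{q_i}$ a weight $n\in\ZZ$. If $H$ is integrable, so is its part of highest weight.}

Write $F^\circ$ for the leading part of a rational function $F$. The Poisson bracket is homogeneous, so the leading parts of commuting functions commute. It remains to make the leading parts of the integrals $F_1,\dots,F_N$ independent. Give $dq_i$ and $dp_i/p_i$ the weight $0$. The integer
\[
\sum_i\wt F_i-\wt(dF_1\wedge\dots\wedge dF_N)
\]
is non-negative, and it vanishes exactly when the $F_i^\circ$ are independent. If they are not, take a weighted homogeneous relation $R(F^\circ)=0$ of minimal degree, and an index $j$ with $\partial_jR(F^\circ)\neq0$. Replacing $F_j$ by $R(F)$ lowers the integer, so the process terminates.

\subsection{Two-body variables}

The subvariety $p_3=\dots=p_N=0$, $q_3=\dots=q_N=q_2$ is invariant and carries the two-body flow. All our curves and families of solutions lie in it, or in its closure. The arguments below are therefore valid for every $N\ge2$.

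We set
\[
\bar q=\frac{q_1+q_2}2,\qquad\tau=\tanh\frac{q_2-q_1}2,\qquad p=p_1+p_2,\qquad\sigma=p_2-p_1 .
\]
The Liouville form is $p\,d\bar q+\sigma\,d\tau/(1-\tau^2)$, and
\begin{equation}\label{two}
M_\pm=e^{\pm\bar q}\,\frac{p\pm\sigma\tau}{\sqrt{1-\tau^2}},\qquad J=\frac{(p^2-\sigma^2)\tau}{2(1-\tau^2)} .
\end{equation}
We also use variables of Andoyer type, defined by
\begin{equation}
M_\pm=\varrho\,e^{\pm q},\qquad J=\tfrac12\varrho\mu,\qquad\sigma=-\varrho\tanh\psi .
\end{equation}
From \eqref{two} one gets $\varrho^2-p^2=2J\tau$ and $\varrho^2-\sigma^2=2J/\tau$. Hence
\begin{equation}\label{rho}
\varrho\tau=\mu\cosh^2\psi,\qquad\varrho^2=p^2+\mu^2\cosh^2\psi .
\end{equation}
Moreover $\mu\,d\psi=-\tau\,d\sigma+\sigma\tau\,d\ln\varrho$ and $q=\bar q+\frac12\ln\frac{p+\sigma\tau}{p-\sigma\tau}$. It follows that
\[
p\,dq+\mu\,d\psi=p\,d\bar q+\frac{\sigma\,d\tau}{1-\tau^2}.
\]
So $(q,p,\psi,\mu)$ are canonical. They are regular at generic points of $q_1=q_2$, where $\mu=0$ and we choose $\varrho=p$. For $f_\pm=0$,
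\begin{equation}\label{Hand}
H=\tfrac12\,g(q)\,\varrho^2-\tfrac12\varrho\mu,\qquad g(q)=ae^{2q}+be^{-2q}+c .
\end{equation}

\subsection{A test peakon\label{sec:test}}

We assume $f_\pm=0$, and either $ab\ne0$, or $a\ne0$ and $b=c=0$. In this subsection and the next, a prime denotes $d/dq$. Let $w=e^{2q}$, let $w_1,w_2$ be the roots of $aw^2+cw+b$, and let $y$ be a non-zero solution of $y'=y/g$. We may take
\begin{equation}
y=\Big(\frac{w-w_1}{w-w_2}\Big)^{\theta/2}\quad\text{if }D\neq0,\qquad
y=\exp\frac{-1}{2a(w-w_1)}\quad\text{if }D=0,
\end{equation}
where $1/\theta=a(w_1-w_2)$, so that $\theta^2=1/D$. Thus $y$ is algebraic exactly when $D\ne0$ and $\theta\in\mathbb Q$.

We first look for solutions $F\in\CC(w)$ of
\begin{equation}\label{E}
gF'+\big(\tfrac32g'-\eta\big)F=1,
\end{equation}
where $\eta=1$, or $\eta=0$ and $D\ne0$. We examine each point of the sphere.
\begin{itemize}
\item If $F\sim w^n$ at infinity, the left side behaves as $(2n+3)aw^{n+1}$. So $F$ vanishes at infinity, and must have a finite pole.
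\item If $b\ne0$ and $F\sim w^n$ at $w=0$, the left side behaves as $(2n-3)bw^{n-1}$. There is no pole at $0$.
\item There is no pole at a point $w\ne0$ where $g\ne0$, since $gF'$ would dominate.
\item If $D=0$, there is no pole at $w_1$, since $-F$ would dominate. This includes $w_1=0$.
\item If $D\ne0$, then $g'=\pm2/\theta$ at $w_1,w_2$. A pole of order $n$ there requires $\pm(3-2n)=\eta\theta$.
\end{itemize}
Hence \emph{\eqref{E} has no rational solution unless $\eta=1$, $D\ne0$ and $\theta$ is an odd integer.}

Now let $p_2=0$, so that $q=q_1$. The equations of motion give $\dot q_1=p_1g$ and
\[
\dot q_2=p_1\Big(g\cosh(q_2-q_1)+\big(\tfrac12g'-1\big)\sinh(q_2-q_1)\Big).
\]
Therefore
\begin{equation}\label{ric}
\tau'=\tau^2+\frac{g'-2}{2g}\,\tau .
\end{equation}
Take for $\Gamma$ a component of the curve $p_2=\tau=0$, $p_1^2g=1$. Equation \eqref{ric} has solutions
\[
\tau=\epsilon Y+\epsilon^2YZ+\cdots,\qquad Y=g^{1/2}/y,\qquad Z'=Y .
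\]
If $y$ is transcendental, (A) gives $Y=(gFY)'$ with $F\in\KK$. This is \eqref{E} with $\eta=1$. Averaging produces a solution in $\CC(w)$, which is impossible.

We conclude that \emph{the case $a\ne0$, $b=c=0$ is not integrable, and that for $ab\ne0$ we must have $D\ne0$ and $\theta\in\mathbb Q$.}

The same argument excludes $H=-J+f_+M_+$ with $f_+\ne0$. Indeed, on the invariant set $p_2=0$, $p_1e^{q_1}=1$, its flow coincides with that of $-J+\frac12f_+M_+^2$.

\subsection{Two coinciding peakons\label{sec:coin}}

Let now $f_\pm=0$, $ab\ne0$ and $\theta\in\mathbb Q$. We work over $\KK=\CC(e^q,g^{1/2},y)$, a finite extension of $\CC(w)$. On the level $H=\frac12$, equations \eqref{rho} and \eqref{Hand} give
\begin{equation}
p=g^{-1/2}+\frac\mu{2g}+\frac{\mu^2}8\Big(g^{-3/2}-2g^{1/2}-g^{1/2}\big(e^{2\psi}+e^{-2\psi}\big)\Big)+O(\mu^3).
\end{equation}
With $q$ as time, the motion is $\psi'=-\partial p/\partial\mu$, $\mu'=\partial p/\partial\psi$. For $\chi=\psi+\frac12\ln y$ it becomes
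\begin{equation}
\chi'=-2\mu W+O(\mu^2),\qquad\mu'=\mu^2W_\chi+O(\mu^3),
\end{equation}
where $W_\chi=\partial W/\partial\chi$ and
\begin{equation}
W=\tfrac18\big(W_0-e^{2\chi}W_--e^{-2\chi}W_+\big),\qquad W_0=g^{-3/2}-2g^{1/2},\qquad W_\pm=g^{1/2}y^{\pm1}.
\end{equation}

For each constant $\chi_0$, the curve $\mu=0$, $\chi=\chi_0$ is algebraic. We expand along it,
\[
\mu=\epsilon+\epsilon^2\mu_2+\cdots,\qquad\chi=\chi_0+\epsilon\chi_1+\epsilon^2\chi_2+\cdots,
\]
and find
\begin{equation}
\chi_1'=-2W,\qquad\mu_2'=W_\chi,\qquad\chi_2'+2\mu_2W+2\chi_1W_\chi\in\KK .
\end{equation}
Hence $(\chi_2+2\chi_1\mu_2)'-3\mu_2\chi_1'\in\KK$. By (B), the classes $[W]$ and $[W_\chi]$ in $\KK/\KK'$ obey $[W]\wedge[W_\chi]=0$ for every $\chi_0$. The coefficient of $e^{2\chi_0}$ in this identity gives
\begin{equation}\label{wedge}
[W_0]\wedge[W_-]=0 .
\end{equation}

From $g''=4(g-c)$ and $g'^2=4(g^2-2cg+D)$ we get
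\[
(g'g^{-1/2})'=2g^{1/2}-2Dg^{-3/2},\qquad\text{so that}\qquad[W_0]=(\theta^2-2)\,[g^{1/2}] .
\]
The factor $\theta^2-2$ is not zero, because $\theta$ is rational. The class $[g^{1/2}]$ is not zero either, because $g^{1/2}=(g^{3/2}F)'$ is equation \eqref{E} with $\eta=0$.

Thus \eqref{wedge} means that $W_-=\lambda g^{1/2}+(gFW_-)'$ for some $\lambda\in\CC$ and $F\in\KK$. Explicitly,
\begin{equation}
gF'+\big(\tfrac32g'-1\big)F=1-\lambda y .
\end{equation}
We take the normalized trace from $\KK$ to $\CC(w)$. The trace of $y$ is a rational solution of $y'=y/g$, so it vanishes unless $\theta$ is an even integer. When it vanishes, we obtain a rational solution of \eqref{E} with $\eta=1$, and $\theta$ is an odd integer. In all cases, \emph{$\theta$ is an integer.}

\subsection{A peakon--antipeakon pair\label{sec:pair}}

We keep $f_\pm=0$ and $ab\ne0$, with $\theta\in\ZZ\setminus\{0\}$. A complex translation of the $q_i$ makes $a=b$. Set
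\[
\alpha=2a-c,\qquad\beta=2a+c,\qquad A=\alpha+\beta=4a\ne0 .
\]
Then $\alpha\beta=-D\ne0$. With $\zeta=\sigma\tau\bar q$, formula \eqref{two} gives, up to terms of order four in $(\bar q,p)$,
\begin{equation}\label{Hpair}
2(1-\tau^2)H=\sigma^2\tau(1+\alpha\tau)+(\beta-\tau)p^2+A(2p\zeta+\zeta^2).
\end{equation}
We take the curve $\bar q=p=0$, $H=\frac12$. On it $\dot\tau=\sigma\tau(1+\alpha\tau)$ and $(\sigma\tau)^2=\tau(1-\tau^2)/(1+\alpha\tau)$.

Let primes now denote $d/d\tau$, and put $Q=(1-\tau^2)(1+\alpha\tau)$. The linearized equations for $(p,\zeta)$ are
\begin{equation}
Qp'=-A(p+\zeta),\qquad Q\zeta'=Q\,\frac{(\sigma\tau)'}{\sigma\tau}\,\zeta+(\beta-\tau)p+A\zeta .
\end{equation}
Eliminating $\zeta$, we obtain
\begin{equation}\label{heun}
p''+\frac12\Big(-\frac1\tau+\frac{2\tau}{\tau^2-1}+\frac{3\alpha}{1+\alpha\tau}\Big)p'
=\frac{A(1+2\alpha\tau)}{2\tau(1-\tau^2)(1+\alpha\tau)^2}\;p .
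\end{equation}
Suppose that $\alpha^2\neq1$. Then \eqref{heun} is Fuchsian, and regular at infinity. Its exponents are $(0,\frac32)$ at $0$, $(0,\frac12)$ at $\pm1$, and $-\frac14\pm\frac\delta2$ at $-1/\alpha$, where
\begin{equation}\label{e}
\frac8{4\delta^2-1}=E_\alpha,\qquad E_\alpha:=\frac{\alpha^2-1}{A\alpha}.
\end{equation}

\subsubsection*{Restriction on the exponent}

We claim that $\delta$ is rational, with denominator at most $5$. The Galois group of \eqref{heun} has an abelian identity component. Its image in $PGL_2(\CC)$ therefore fixes a point, or preserves a pair of points, or is one of $A_4$, $S_4$, $A_5$ \cite{Kov}.

In the last case the local monodromy has projective order at most $5$, and the claim holds. In the first case some solution has a rational logarithmic derivative. Its exponents add up to zero, so $\delta\in\frac12+\ZZ$.

In the second case, assume that $2\delta\notin\ZZ$. The monodromy permutes the lines spanned by two independent solutions. Their product $\mathcal P$, divided by their Wronskian, is single-valued up to sign. The Wronskian has a rational square, so $\mathcal P^2$ is rational.

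At $-1/\alpha$, $\mathcal P$ is a combination of three functions with exponents $-\frac12$ and $-\frac12\pm\delta$. Only the first can occur, so $\mathcal P$ has order $-\frac12$ there. Its order is $0$ or $\frac32$ at $0$, it is $0$ or $\frac12$ at $\pm1$, and it is a non-negative integer elsewhere. The orders add up to zero, hence
\[
\mathcal P\propto\Big(\frac{1-\varepsilon\tau}{1+\alpha\tau}\Big)^{1/2},\qquad\varepsilon=\pm1 .
\]
Since $\mathcal P$ is holomorphic at $0$, it is proportional to $\pi_0^2+O(\tau^3)$, where $\pi_0$ is the solution of \eqref{heun} holomorphic at $0$. We compute $\pi_0'/\pi_0$ both from $\mathcal P$ and from \eqref{heun}:
\[
-\frac{\alpha+\varepsilon}4+\frac{\alpha^2-1}4\,\tau=-A+A(3\alpha-2A)\,\tau+O(\tau^2).
\]
Thus $4A=\alpha+\varepsilon$ and $2A=2\alpha+\varepsilon$. This gives $\alpha=-\varepsilon/3$, $\beta=\varepsilon/2$ and $\theta^2=6$, which is impossible for an integer $\theta$. The claim is proved.

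\subsubsection*{An arithmetic obstruction}

A further translation by $i\pi/2$ changes the sign of $a=b$. It sends $(\alpha,A)$ to $(-\beta,-A)$, and $E_\alpha$ to $E_\beta=(\beta^2-1)/(A\beta)$. The two numbers are related by
\begin{equation}\label{dio}
E_\alpha+E_\beta=1-\frac1{\alpha\beta}=1+\theta^2 .
\end{equation}
Each of them is either $0$ (when $\alpha^2=1$, respectively $\beta^2=1$), or equal to $8/(4\delta^2-1)$ for a rational $\delta\ge0$ with denominator at most $5$.

Suppose that $\theta^2\ge4$. The larger of the two is then at least $\frac52$. It corresponds to $\delta=\frac35,\frac23,\frac34,\frac45$ or $1$, and equals
\begin{equation}\label{list}
\frac{200}{11},\qquad\frac{72}7,\qquad\frac{32}5,\qquad\frac{200}{39}\qquad\text{or}\qquad\frac83 .
\end{equation}
Every allowed value is a multiple of $8$ divided by an odd integer, except when $\delta\in\frac12+\ZZ$. But $1+\theta^2$ is not divisible by $4$. So the smaller number has $\delta\in\frac12+\ZZ$, and lies in $(0,1]$. Then \eqref{dio} and \eqref{list} give $\theta^2=18,10,6,5$ or $2$, none of which is a square.

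Hence $\theta^2=1$. Together with Sections \ref{sec:test} and \ref{sec:coin}, this shows that \emph{for $f_\pm=0$ and $ab\ne0$, integrability forces $D=1$.}

\subsection{One-sided couplings\label{sec:one}}

We next exclude
\begin{equation}\label{one}
H=H_c+fM_+^k,\qquad k=1,2,\qquad f\neq0,\qquad c^2\ne1 .
\end{equation}
The case $c=0$ was treated in Section \ref{sec:test}, so let $c\ne0$. In the coordinates $X=e^{q_1}$, $e^{q_j-q_1}$, $p_j$, the vector field is polynomial in $X$. We apply Section \ref{sec:tools} on the variety obtained by adding the hypersurface $X=0$. There the flow is that of $H_c$ modulo translations.

Take for $\Gamma$ the curve $X=0$, $p=1$, $H_c=0$. By \eqref{two}, it has the equation $\sigma^2\tau(1-c\tau)=\tau-c$, and on it
\begin{equation}
\dot\tau^2=\tau(\tau-c)(1-c\tau),\qquad\varrho^2=\frac1{1-c\tau}.
\end{equation}
The three roots are distinct, so $\KK=\CC(\Gamma)$ is a field of elliptic functions of $t$. On this level $\mu=c\varrho$, and \eqref{Hand} gives $\dot q=(c\varrho-\frac12\mu)p/\varrho=c/2$.

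A family of solutions with $X$ of order $\epsilon$ therefore has, after rescaling $\epsilon$,
\begin{equation}
M_+^k=\epsilon^kY+O(\epsilon^{k+1}),\qquad Y=e^{kct/2}\,(1-c\tau)^{-k/2}.
\end{equation}
Since $\dot p=-kfM_+^k$, a primitive of $Y$ belongs to $\LL$. Moreover $\dot Y/Y\in\KK$. The function $Y$ is transcendental over $\KK$, because $e^{ct}$ is non-constant and has no zeros or poles. By (A), $Y$ is the derivative of $hY$ for an elliptic function $h$, so it has no residues.

However, at a time $t_0$ where $\tau=1/c$, the function $1-c\tau$ is even in $t-t_0$ and has a double zero. For $k=1$, $Y$ has a simple pole at $t_0$. For $k=2$ it has a double pole, whose residue is $c$ times the leading coefficient. Both residues are non-zero, so \emph{\eqref{one} is not integrable.}

\subsection{End of the proof}

Let $H$ be integrable, with $D\ne1$ and $(a,b,f_+,f_-)\ne0$. The reflection $(q_i,p_i)\mapsto(-q_{N+1-i},p_{N+1-i})$ reverses the bracket, preserves $J$ and exchanges $M_+$ and $M_-$. It preserves integrability.

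Suppose first that $(a,b)\neq0$. By (C) with $n=0$, we may set $f_\pm=0$. The case $ab\ne0$ contradicts Section \ref{sec:pair}. Otherwise, after a reflection if needed, $b=0$ and $c^2=D\ne1$. This is \eqref{one} with $k=2$.

Suppose now that $a=b=0$. After a reflection if needed, $f_+\ne0$. For $n=1$, the functions $H_c$ and $M_+$ have weight $2$, while $M_-$ has weight $0$. By (C), $H_c+f_+M_+$ is integrable. This is \eqref{one} with $k=1$.

Each case leads to a contradiction, and the theorem is proved. The proof does not address integrals that are only smooth on the real phase space, nor functions $\Phi$ of degree higher than two.

\end{document}
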